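\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sN}{\mathsf N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
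\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Counting elliptic curves with an $N$-isogeny in degree $d$]{Counting elliptic curves with an $N$-isogeny over all number fields of a given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boggess and Sankar counted elliptic curves over $\Q$ of bounded naive height with a rational $N$-isogeny, for ten values of $N$. We let the ground field run over all number fields of degree $d$. We find the exponent of growth for every $d$ and every $N\neq13$ such that $X_0(N)$ has genus zero. In many cases we find the exact order of growth. The main input is an essentially optimal bound for the average $2$-torsion in class groups, in thin families of binary forms of any degree.
\end{abstract}

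\maketitle

\section{Introduction}

Let $E:y^2=x^3+Ax+B$ be an elliptic curve over a number field $K$. Let $\mathfrak i$ be the fractional ideal with $v(\mathfrak i)=\min\{\lfloor v(A)/4\rfloor,\lfloor v(B)/6\rfloor\}$ at every finite place $v$. The \emph{naive height} of $E$ is
\[
\Ht(E)=\Nm(\mathfrak i)^{-12}\prod_{\sigma:K\to\C}\max\{|\sigma A|^3,|\sigma B|^2\}.
\]
By an \emph{$N$-isogeny} we mean a cyclic isogeny of degree $N$ defined over $K$. Boggess and Sankar \cite[Theorem 1.1]{BS} found the order of growth of the number of $E/\Q$ of bounded height with an $N$-isogeny, for $N\in\{2,3,4,5,6,8,9,12,16,18\}$. How many such curves are there over all fields of degree $d$ taken together?

\begin{notation}
Let $\cN_d(N,X)$ be the number of pairs $(K,E)$, where $K\subset\overline\Q$ has degree $d$ and $E$ is a $K$-isomorphism class of elliptic curves such that
\[
\Q(j(E))=K,\qquad \Ht(E)<X,\qquad E\text{ has an $N$-isogeny}.
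\]
The first condition prevents a curve over a subfield from being counted infinitely often. The function studied in \cite{BS} is $\cN_1(N,X)$. Let $\psi$ be the index of $\Gamma_0(N)$ in $\mathrm{SL}_2(\Z)$, let $\nu_2,\nu_3$ be its numbers of elliptic points of orders $2,3$, and put
\[
\kappa=\frac{d+1-\nu_2/2-2\nu_3/3}{\psi},\qquad \kappa'=\frac{d+1-\nu_2/2}{\psi+2\nu_3}.
\]
Implied constants may depend on $N$, $d$ and $\eps$.
\end{notation}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $N\in\{1,2,\dots,10,12,16,18,25\}$. Then
\[
\cN_d(N,X)=X^{a_d(N)+o(1)},\qquad a_d(N)=\max\{1/6,\kappa,\kappa'\}.
\]
The values of $a_d(N)$ are as follows.
\begin{center}\upshape
\begin{tabular}{|c|c|c||c|c|c|}\hline
$N$&$\psi,\nu_2,\nu_3$&$a_d(N)$&$N$&$\psi,\nu_2,\nu_3$&$a_d(N)$\\\hline
$1$&$1,1,1$&$d-1/6$&$7$&$8,0,2$&$\max\{(d+1)/12,(3d-1)/24\}$\\
$2$&$3,1,0$&$(2d+1)/6$&$10$&$18,2,0$&$\max\{1/6,d/18\}$\\
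$3$&$4,0,1$&$(3d+1)/12$&$12,16$&$24,0,0$&$\max\{1/6,(d+1)/24\}$\\
$4$&$6,0,0$&$(d+1)/6$&$18$&$36,0,0$&$\max\{1/6,(d+1)/36\}$\\
$5$&$6,2,0$&$d/6$&$25$&$30,2,0$&$\max\{1/6,d/30\}$\\
$6,8,9$&$12,0,0$&$(d+1)/12$&&&\\\hline
\end{tabular}
\end{center}
\end{theorem}

This covers every level treated in \cite{BS}. At $d=1$ the formula returns the exponents found there, provided that for $N=3$ we omit the accumulating curves with $j=0$. We can often remove the $o(1)$.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$.
\begin{enumerate}
\item Suppose $N\in\{6,8,9,12,16,18\}$ and $d+1>\psi/6$. Then
\[
\cN_d(N,X)\asymp\begin{cases}X^{(d+1)/\psi}&\text{if }d\ge3,\\ X^{1/4}\log X&\text{if }d=2.\end{cases}
\]
\item Suppose $d=2$ and $N\in\{10,12,13,16\}$, or $d\le4$ and $N\in\{18,25\}$. Then $\cN_d(N,X)\sim cX^{1/6}$, with $c>0$ given by \eqref{eq:constant}.
\end{enumerate}
\end{theorem}

Thus for six levels we have the exact order of growth in all degrees, apart from the three pairs $(N,d)=(12,3),(16,3),(18,5)$. All results are unconditional.

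\begin{remark}
Over $\Q$, asymptotic formulas are now known for all levels of genus zero; see \cite{HS,PPV,PS,MV,Mol,AHPP}. Bruin and Najman \cite{BN} and Phillips \cite{Ph} treat several levels over a fixed number field. Darda and Han \cite{DH} compute the exponents predicted over a fixed number field by the stacky Batyrev--Manin conjecture. Varying the field changes the answer: for $N=1$ each field contributes $\asymp X^{5/6}$ curves, while the total is $X^{d-1/6+o(1)}$. We know of no earlier determination of $a_d(N)$ for $d\ge2$, even when $N=1$.
\end{remark}

\subsection{Twists and class groups}
A point of degree $d$ on the coarse curve $X_0(N)\cong\mathbb P^1$ is a root of a binary form $f$ of degree $d$. Call its field $K_f$. The points of the moduli stack above it are quadratic twists of one another. They fall into sets of curves of equal height, each of size about $h_2(K_f)=|\Cl(K_f)[2]|$. One expects $h_2(K)\ll|\Delta_K|^\eps$, but general bounds such as the bound $|\Delta_K|^{1/2-1/(2d)+\eps}$ of \cite{BSTTTZ} are far too weak for us. Moreover, the curves of small height come from forms whose values at the elliptic points are nearly squares or cubes. So we need to average $h_2$ over thin sets.

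Let $\cF(M)$ be the set of primitive irreducible integral binary forms of degree $d$ with coefficients at most $M$ in absolute value.

\begin{theorem}\label{thm:thin}
Let $d\ge2$, and let $P$ be one of $x(x-y)$, $x^2+y^2$, $x^2+xy+y^2$. Uniformly in $R\ge1$,
\[
\sum_{f\in\cF(M),\ |\Res(f,P)|=R}h_2(K_f)\ll M^{d-1+\eps}.
\]
\end{theorem}

Ho, Shankar and Varma \cite{HSV} bounded the average $2$-torsion over all forms of a given odd degree. Siad \cite{Si} and Swaminathan \cite{Sw} fixed the leading coefficient. Shankar, Siad and Swaminathan \cite{SSS} fixed both outer coefficients of a cubic form. These papers obtain explicit constants. We lose $M^\eps$, but impose two conditions in any degree, uniformly in $R$.

\subsection{Outline of the proof}
In \S\ref{sec:prelim} we express the height in terms of $f$. In \S\ref{sec:thin} we prove Theorem \ref{thm:thin}. As in the work of Wood \cite{Wo} and Swaminathan \cite{Sw}, we turn square roots of an ideal class into symmetric bilinear data, and as in Bhargava's method we then examine each part of a Siegel set. Our data are Lagrangian subspaces. We bound those in general position with respect to a flag by a product of local volumes, and reduce the others to this case by changing the flag. In \S\ref{sec:proof} we deduce Theorem \ref{thm:main}. The lower bound also uses Theorem \ref{thm:thin}, together with a large sieve, to find a twist of small height. Theorem \ref{thm:sharp} is proved in \S\ref{sec:sharp}.

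\section{Preliminaries}\label{sec:prelim}

\subsection{Binary forms}
Let $f\in\cF(M)$, and let $|f|$ be the largest absolute value of a coefficient. Let $f(\theta,1)=0$, $K=K_f=\Q(\theta)$ and $\fb=(1,\theta)^{-1}$. Then
\[
H_K(\theta)=\Nm\fb\prod_\sigma\max\{1,|\sigma\theta|\}\asymp|f|,\qquad \Delta_K\mid\disc f,\qquad \disc f\ll|f|^{2d-2}.
\]
If $P$ is an integral form of degree $n$, then $P(\theta,1)\fb^n$ is an integral ideal of norm $|\Res(f,P)|$.

Let $\Sel(K)$ be the group of $\delta\in K^\times/K^{\times2}$ for which $(\delta)$ is the square of an ideal. Its order is $2^{r_1+r_2}h_2(K)$. The number of ideals of norm at most $Z\ge1$ is
\begin{equation}\label{eq:ideals}
\ll Z\min\{(\log2Z)^{d-1},|\Delta_K|^\eps\}.
\end{equation}
The first bound comes from the $d$-fold divisor function. It gives the second when $Z\le|\Delta_K|^{O(1)}$. For larger $Z$, use the convexity bound for $\zeta_K$ and $\operatorname{res}_{s=1}\zeta_K\ll|\Delta_K|^\eps$.

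\subsection{Heights of twists}
Let $E/K$ have invariant $j\ne0,1728$. Write $(A^3,B^2)=\fe\fd^6\mathfrak i^{12}$, where $\fe$ and $\fd$ are integral, $\fe$ is sixth power free and $\fd$ is squarefree. Then
\begin{equation}\label{eq:height}
\Ht(E)=H_0(j)\Nm(\fd)^6,\qquad H_0(j):=H_K(A^3:B^2)\Nm\fe .
\end{equation}
Twisting by $\delta\in K^\times$ fixes $H_0(j)$ and replaces $\fd\mathfrak i^2$ by $\delta\fd\mathfrak i^2$. This proves the following.

\begin{lemma}\label{lem:twists}
As $E$ runs over the curves over $K$ with invariant $j$, the ideal $\fd$ runs over the squarefree ideals in one class of $\Cl(K)/\Cl(K)^2$. Each occurs $|\Sel(K)|$ times.
\end{lemma}

Squarefree ideals are equidistributed in the class group. So for fixed $j$, the number of these curves of height less than $X$ is asymptotic to $c(j)X^{1/6}$, where
\begin{equation}\label{eq:onej}
c(j)=\frac{2^{r_1+r_2}\operatorname{res}_{s=1}\zeta_K}{\zeta_K(2)H_0(j)^{1/6}}.
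\end{equation}

\subsection{Modular curves}\label{sec:modular}
Identify $X_0(N)$ with $\mathbb P^1_\Q$. A curve $E/K$ with $j(E)\neq0,1728$ has an $N$-isogeny if and only if $j(E)=j(\theta)$ for some $\theta\in\mathbb P^1(K)$. Up to constants, the numerators of $j$ and $j-1728$ are $F_3^3P_3$ and $F_2^2P_2$, where $F_i,P_i$ are primitive integral forms and $\deg P_i=\nu_i$.

When $\nu_2=2$ the roots of $P_2$ are conjugate points defined over $\Q(i)$. When $\nu_3=2$ those of $P_3$ are conjugate points defined over $\Q(\zeta_3)$; see \cite[\S1]{DH}. We may therefore choose the coordinate, and a ring $\cO=\Z[e]$ with norm form $P=(x-ey)(x-\bar ey)$, as follows:
\begin{itemize}
\item for $N=5,10,13,25$, we have $e=i$ and $P=P_2$;
\item for $N=7$, we have $e=\zeta_3$ and $P=P_3$;
\item otherwise $\cO=\Z\times\Z$, $e=(0,1)$, and $P_2P_3$ divides $P=x(x-y)$.
\end{itemize}
For $i=2,3$ write $P_i(\theta,1)\fb^{\nu_i}=\fe_i\mathfrak c_i^{\,i}$, with $\fe_i$ integral and $i$-th power free.

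\begin{lemma}\label{lem:H0}
If $j(\theta)\ne0,1728,\infty$, then $H_0(j(\theta))\asymp|f|^\psi\Nm(\fe_2)^3\Nm(\fe_3)^2$.
\end{lemma}

\begin{proof}
We have $H_K(A^3:B^2)\asymp H_K(j)\asymp|f|^\psi$. Places above a fixed finite set of primes contribute bounded factors to $\Nm\fe$ and $\Nm\fe_i$. At any other place $v$, if $v(j)>0$ then $v(j)=3v(A)-2v(B)$, so $v(\fe)=2(v(j)\bmod3)=2v(\fe_3)$. If $v(j-1728)>0$, then similarly $v(\fe)=3(v(j-1728)\bmod2)=3v(\fe_2)$. Otherwise $3v(A)=2v(B)$, and none of the three ideals is divisible by $v$.
\end{proof}

To ensure that $j(\theta)$ generates $K$, fix a large prime $\ell$. Choose $\theta_0\in\mathbb F_{\ell^d}$ such that $P(\theta_0,1)\ne0$ and $j(\theta_0)$ is finite and of degree $d$ over $\mathbb F_\ell$. This excludes only $O(\ell^{d/2})$ elements. Call $f$ \emph{admissible} if $f(x,1)$ reduces to the minimal polynomial of $\theta_0$. An admissible form is irreducible and has $\Q(j(\theta))=\Q(\theta)$.

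\section{Counting $2$-torsion in thin families}\label{sec:thin}

In this section we prove Theorem \ref{thm:thin}. We may assume $R\ll M^2$. Let $\cO=\Z[e]$ correspond to $P$ as above, and put $F=\cO\otimes\Q$. We call the case $F=\Q\times\Q$ \emph{split}.

\subsection{From class groups to Lagrangians}\label{sec:lag}
By Hecke's theorem \cite[Theorem 176]{He}, the class of the different $\mathfrak D$ of $K=K_f$ is a square. Hence there are $|\Sel(K)|$ classes $\delta\in K^\times/K^{\times2}$ such that $\delta\fa^2\mathfrak D=\cO_K$ for some ideal $\fa$. The lattice $U=\fa$ is unimodular for $q(u,v)=\Tr(\delta uv)$. The Euclidean norm given by $\|u\|^2=\sum_\sigma|\sigma(\delta u^2)|$ is a majorant of $q$, that is, it is its own dual under $q$.

There are finitely many isometry classes of unimodular lattices of rank $d$, and the indefinite ones are isotropic. So the Witt index $m$ of $U$ equals that of $U_\R$. By reduction theory \cite{Bo}, we may identify $U$ with one of finitely many fixed lattices, each with a primitive isotropic flag $U_1\subset\dots\subset U_m$ and a basis adapted to all $U_k$ and $U_k^\perp$, in such a way that the basis is almost orthogonal with lengths comparable to
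\begin{equation}\label{eq:shape}
\lambda=(y_1^{-1},\dots,y_m^{-1},1,\dots,1,y_m,\dots,y_1),\qquad y_1\ge\dots\ge y_m\ge y_{m+1}:=1.
\end{equation}
Take the $y_k$ to be powers of $2$, and fix one such majorant $\beta_y$ for each $y$. The operator $\Nm(\fb)\theta$ preserves $U$, has norm $O(M)$, and preserves no $U_k$. Hence $y_k/y_{k+1}\ll M$.

Put $L=U\otimes\cO$ and $V=L\otimes\Q$. Extend $q$ to a Hermitian form $h$ on $V$. Then $(h-\bar h)/(e-\bar e)$ is a unimodular alternating form on the $\Z$-lattice $L$. Since $\theta$ is self-adjoint,
\[
\Lambda=(\theta-e)U_\Q\subset V
\]
is a Lagrangian subspace, and $\Lambda\cap L=(\theta-e)\fa\fb$. Write $H(\Lambda)$ for the covolume of $\Lambda\cap L$ with respect to $\beta_y$. Then
\begin{equation}\label{eq:conditions}
H(\Lambda)\asymp|f|\le M,\qquad |\det(h|_{\Lambda\cap L})|=|\Res(f,P)|=R.
\end{equation}
Call a Lagrangian \emph{irreducible} if it equals $(\theta-e)U_\Q$ for an operator $\theta$ with irreducible characteristic polynomial.

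The subspace $\Lambda$ determines $\pm f$ and the class of $\delta$, and its stabilizer in $\mathrm O(U)$ is $\{\pm1\}$. The unipotent radical of the stabilizer of the flag in $\mathrm O(U)$ has $\gg\prod_k y_k^{d-2k}$ integral points of bounded operator norm; this is the product of the positive roots at $y$. Translating $\Lambda$ by these points gives
\begin{equation}\label{eq:reduce}
\sum_f|\Sel(K_f)|\ll\sum_{U,y}\ \prod_{k\le m}y_k^{-(d-2k)}\ \#\{\Lambda\text{ irreducible}:H(\Lambda)\ll M,\ |\det(h|_{\Lambda\cap L})|=R\}.
\end{equation}
In the split case the same inequality holds with the condition involving $R$ dropped from both sides.

\subsection{Local volumes}
Let $\mathcal L$ be the Lagrangian Grassmannian of $L$. It is smooth and projective over $\Z$, with canonical bundle $\cO(-d-1)$. The determinant of $h|_\Lambda$ defines a section $s$ of $\cO(2)$. Put $Y=\{s\ne0\}$, and let $G$ be the unitary group of $(L,h)$.

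At each place $v$ of $\Q$, the lattice or the Euclidean norm defines $\|s\|_v$ and a measure $\mu_v$ on $\mathcal L(\Q_v)$. The bicanonical form $s^{-d-1}$ gives a $G(\Q_v)$-invariant measure $\vol=\|s\|_v^{-(d+1)/2}\mu_v$ on $Y(\Q_v)$.

\begin{lemma}\label{lem:lct}
We have $\int\|s\|_v^{-1+\eps}\,d\mu_v\ll1$, uniformly in $v$.
\end{lemma}

\begin{proof}
Over $\C$, the space $V$ is the sum of the two eigenspaces $V^\pm$ of $e$, which are Lagrangian. The section $s$ is a constant times the product of the determinants of the projections $\Lambda\to V^\pm$. Decompose a given Lagrangian into its intersections with $V^+$ and $V^-$ and the graph of an invertible form. This gives a chart of symmetric block matrices $(T_{ab})_{a,b\le3}$, centered at $\operatorname{diag}(0,0,1)$, in which
\[
s=\text{unit}\cdot\det(T_{22})\det(T_{11}-T_{13}T_{33}^{-1}T_{31}).
\]
So $s$ is locally a product of two generic symmetric determinants in independent variables. For such a determinant $|\det|^{-2+\eps}$ is locally integrable over $\C$: integrate in the last diagonal entry and use induction.

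Take a log resolution of $s=0$ over $\Q$. By this integrability, if $s$ has order $a$ along a component and the Jacobian has order $b$, then $a\le b+1$. Our integral is therefore locally bounded by products of integrals $\int_{|x|_v\le1}|x|_v^{-1+\eps}dx$, and is finite for each $v$. The resolution has good reduction at almost all $p$. Summing over residue discs at these $p$ gives a uniform bound, as in Denef's formula \cite{De}.
\end{proof}

Let $\cS$ be the symmetric space of $G(\R)$, viewed as the space of majorants of $h$. In the split case $G=\mathrm{GL}(U)$, and $\cS$ is the space of all Euclidean norms on $U_\R$. For $\beta\in\cS$ and a small constant $c>0$, put
\[
\Omega_p=\{\|s\|_p=|R|_p\},\qquad \Omega_\infty(\beta)=\{\|s\|_\beta\ge cR/M^2\}.
\]
A Lagrangian satisfying \eqref{eq:conditions} lies in every $\Omega_p$ and in $\Omega_\infty(\beta_y)$. By Lemma \ref{lem:lct} and invariance,
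\begin{equation}\label{eq:volumes}
\vol\Omega_p\ll|R|_p^{-(d-1)/2-\eps},\qquad\vol\Omega_\infty(\beta)\ll(M^2/R)^{(d-1)/2+\eps}.
\end{equation}

\subsection{Flags in general position}
A point $\Lambda\in Y(\Q)$ defines a nondegenerate symmetric bilinear form $Q$, and we use the following language.

\emph{Split case.} Here $V=U_\Q\oplus U_\Q^*$, and $\Lambda$ is the graph of a form $Q$ on $U_\Q$. A \emph{flag} $W$ is a complete flag in $U_\Q$. Its \emph{shape} for $\beta\in\cS$ is the list $\lambda$ of the lengths of generators of the graded pieces of $U$. Put $D(\lambda)=\prod_{i<j}\lambda_j/\lambda_i$.

\emph{Nonsplit case.} Here $V=\Lambda\otimes F$. Let $v\mapsto\bar v$ be the conjugation fixing $\Lambda$, and put $Q(u,v)=h(u,\bar v)$. A \emph{flag} is a maximal chain $W_1\subset\dots\subset W_m$ of nonzero $h$-isotropic $F$-subspaces. Its \emph{shape} is the list of the lengths $\lambda_i=y_i^{-1}$ of $\cO$-generators of the graded pieces of $W_m\cap L$. Put $D(\lambda)=\prod_iy_i^{2(d+1-2i)}$.

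In both cases $D$ is the modulus character of a minimal parabolic subgroup of $G$. The two formulas agree on the shapes \eqref{eq:shape}. A flag is \emph{generic} for $\Lambda$ if $Q$ is nondegenerate on each $W_i$.

Let $\Gamma=G(\Z)$. For a $\Gamma$-invariant set $\cC$ of pairs $(\Lambda,W)$, put
\[
I(\lambda,\cC)=\int\#\{W:(\Lambda,W)\in\cC,\ W\text{ has shape}\asymp\lambda\text{ for }\beta\}.
\]
The integral is over those $(\Lambda,\beta)\in\Gamma\backslash(Y(\Q)\times\cS)$ for which $\Lambda$ lies in every $\Omega_p$ and in $\Omega_\infty(\beta)$. It uses counting measure times invariant measure. We allow $c$ and the constants in $\asymp$ to be relaxed a bounded number of times. All shapes below have entries between $M^{-O(1)}$ and $M^{O(1)}$.

Call a shape \emph{reduced} if $\lambda_1\ll\dots\ll\lambda_d$ in the split case, or $y_1\gg\dots\gg y_m\gg1$ in the nonsplit case. By the Siegel property \cite{Bo}, each $\beta$ has $O(1)$ flags of reduced shape. The stabilizer in $\Gamma$ of such a flag has $O(D(\lambda))$ elements of bounded operator norm.

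Let $\cC_0$ consist of the $\Gamma$-translates of the pairs $(\Lambda,W)$ with $\Lambda$ irreducible and $W$ the flag given by our fixed basis of $U$. Letting $\beta$ vary in the unit ball about $\beta_y$, we see that the cardinality in \eqref{eq:reduce} is $O(D(\lambda)I(\lambda,\cC_0))$. There are $O((\log2M)^m)$ values of $y$. So Theorem \ref{thm:thin} will follow from
\begin{equation}\label{eq:goal}
I(\lambda,\cC_0)\ll M^{d-1+\eps}\prod_{k\le m}y_k^{-(d+2-2k)}.
\end{equation}

\begin{proposition}\label{prop:generic}
For every shape $\lambda$, reduced or not, $I(\lambda,\mathrm{generic})\ll M^{d-1+\eps}/D(\lambda)$.
\end{proposition}

\begin{proof}
\emph{Step 1: unfolding.} There are finitely many $\Gamma$-orbits of flags. Fix one flag, and write its stabilizer as $J\sN$, with $J$ a Levi subgroup and $\sN$ the unipotent radical. Let $Y^\circ\subset Y$ be the locus where it is generic. Gram--Schmidt orthogonalization gives an isomorphism
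\[
\sN\times Y_J\to Y^\circ,\quad(n,x)\mapsto nx,\qquad Y_J=T\times Y_c.
\]
The torus $T$ records the diagonal values of $Q$, and $J$ acts on it through squares. In the split case $T=\mathbb G_m^d$ and $Y_c$ is a point. Otherwise $T(\Q)=(F^\times)^m$, and $Y_c$ is the analogue of $Y$ for the definite Hermitian space $W_m^\perp/W_m$.

In these coordinates $\vol=|\gamma(x)|_v^{1/2}\,dn\,dx$. Here $dx$ is the $J$-invariant measure on $Y_J$, and $\gamma$ is an invertible regular function defined over $\Q$. Write $\beta=na\beta_0$, with $a$ in the positive part of the split center of $J$. The measure on $\cS$ is $D(a)^{-1}dn\,da$, and the shape restricts $a$ to a set of bounded measure. Put
\[
\varphi_p(x)=|\gamma(x)|_p^{1/2}\int_{\sN(\Q_p)}1_{\Omega_p}(nx)\,dn,
\]
and define $\varphi_\infty$ in the same way from $\Omega_\infty(a\beta_0)$. Strong approximation for $\sN$ and the product formula give
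\begin{equation}\label{eq:unfold}
I(\lambda,\mathrm{generic})\ll D(\lambda)^{-1}\sup_a\sum_{x\in Y_J(\Q)}\prod_v\varphi_v(x),\qquad\int_{Y_J(\Q_v)}\varphi_v=\vol\Omega_v.
\end{equation}

A fixed compact neighborhood of $1$ in $J(\R)$ moves $x$ through a set of volume $\gg1$. After $c$ is decreased, the new function $\varphi_\infty$ is $\gg$ the old value $\varphi_\infty(x)$ on this set. So $\varphi_\infty(x)\ll(M^2/R)^{(d-1)/2+\eps}$.

Let $S_0$ consist of the primes dividing $6R$, and the boundedly many primes at which the constructions above have bad reduction. Put $S(x)=S_0\cup\{p:x\notin Y_J(\Z_p)\}$. Then $\varphi_p(x)=1$ for $p\notin S(x)$. If $x$ contributes to \eqref{eq:unfold}, then for the corresponding $\Lambda$ the form $RQ$ is integral, and $Q$ has $\beta$-norm $M^{O(1)}$. The leading minors of $RQ$ are thus nonzero integers of size $M^{O(1)}$, in $\Z$ or $\cO$. Each prime in $S(x)\setminus S_0$ divides the norm of one of them. Hence
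\[
\prod_{p\in S(x)}p\le M^{O(1)},\qquad\text{and so}\qquad O(1)^{|S(x)|}\ll M^\eps.
\]

\emph{Step 2: points with given local behavior.} Put $K_p=J(\Z_p)$. At the boundedly many bad primes, take instead a product of compact open subgroups of the factors of $J$ that preserves $L$. Then $\varphi_p$ is $K_p$-invariant. Fix a contributing $x$, and put $S=S(x)$. We claim that
\begin{equation}\label{eq:box}
\#\{x'\in Y_J(\Q):S(x')=S,\ x'\in K_px\text{ for }p\in S\}\ll M^\eps\prod_{p\in S}\vol(K_px).
\end{equation}
The $T$-coordinates of $x'$ are determined up to units, of which there are finitely many. Each $K_p$-orbit in $T(\Q_p)$ has volume $\gg1$. It remains to treat $Y_c$, and for the rest of this step $x$ and $K_p$ denote the components on this factor.

Let $G_c$ be the unitary group of $W_m^\perp/W_m$. The point $x'$ is a definite rational quadratic space with good reduction outside $S$. By Hasse--Minkowski there are $O(1)^{|S|}$ isometry classes, so we may assume that $x'$ is isometric to $x$. Then $x'=gx$ with $g\in G_c(\Q)$. For $p\notin S$ we also have $x'\in K_px$, since unimodular $\Z_p$-lattices in isometric spaces are isometric.

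Let $H=\mathrm O(x)$. We have shown that $g\in K_pH(\Q_p)$ for all $p$. As $G_c(\Z)$ is finite, the number of $x'$ is bounded by a constant times the class number of $H$ of level $\prod_p(K_p\cap H)$. Passing to $\mathrm{SO}(x)$ costs at most $O(1)^{|S|}$. Finite subgroups of $H(\Q)$ have bounded order, so each class number is bounded by a constant times the corresponding mass.

Siegel's mass formula says that $\mathrm{SO}(x)$ has Tamagawa number $2$ when $\dim x\geq2$ \cite{We}. Apply it with the measures for which $\vol(K_px)=\vol(K_p)/\vol(K_p\cap H)$. The real volume of $H$ is the constant $\vol G_c(\R)/\vol Y_c(\R)$. If $\dim x\ge3$, the primes outside $S$ contribute $O(1)$ to the mass. If $\dim x=2$, the convergence factors contribute $O(1)^{|S|}L(1,\chi)\ll M^\eps$, where $\chi$ is a quadratic character unramified outside $S$. The mass is therefore
\[
\ll M^\eps\prod_{p\in S}\vol(K_p\cap H)^{-1}\ll M^{2\eps}\prod_{p\in S}\vol(K_px),
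\]
because $\vol K_p\gg1$. If $\dim x\le1$, the argument given for $T$ applies. This proves \eqref{eq:box}.

\emph{Step 3: summation.} For $p\notin S_0$, the integral of $\varphi_p$ outside $Y_J(\Z_p)$ is $\vol(Y(\Z_p)\setminus Y^\circ(\Z_p))\ll1/p$. Summing \eqref{eq:box} over all $S$ and all orbits gives
\[
\sum_x\prod_p\varphi_p(x)\ll M^\eps\prod_{p\in S_0}\vol\Omega_p\prod_{p\le M^{O(1)}}(1+O(1/p))\ll M^{2\eps}R^{(d-1)/2+\eps},
\]
where $x$ runs over the contributing points. Combine this with the bound for $\varphi_\infty$.
\end{proof}

\subsection{The split case}
For every pair $(\Lambda,W)$ there are an involution $\sigma$ of $\{1,\dots,d\}$ and a rational basis $(v_i)$ adapted to $W$ such that $Q(v_i,v_j)\ne0$ exactly when $j=\sigma(i)$. This is the usual normal form under triangular changes of basis; compare \cite{RS}. We treat each $\sigma$ separately.

For $k\le m$ put $A_k=\{1,\dots,k\}$ and $B_k=\{d+1-k,\dots,d\}$. For an irreducible $\Lambda$ we have $Q(u,v)=q(u,(1-\theta^{-1})v)$. Since $\theta$ does not preserve $U_k\otimes\Q$, we get $Q(U_k,U_k^\perp)\ne0$. So on $\cC_0$ we have $\sigma(A_k)\ne B_k$ for all $k\le m$.

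Call an orbit $\{a\le b\}$ of $\sigma$ \emph{low} if $a+b<d+1$ and \emph{high} if $a+b>d+1$. List the low orbits by increasing $b$, then those with $a+b=d+1$, then the high orbits by increasing $a$. Within an orbit of size two, list $b$ before $a$. Let $\pi(i)$ be the position of $i$ in this list.

\begin{lemma}\label{lem:perm}
If $\sigma(A_k)\neq B_k$, then $\sum_{i\in B_k}\pi(i)-\sum_{i\in A_k}\pi(i)\ge k$.
\end{lemma}

\begin{proof}
Call an element of $A_k$ or $B_k$ \emph{matched} if $\sigma$ sends it to the other set. There are at most $k-1$ matched pairs, and each contributes $-1$.

An unmatched element of $A_k$ lies in a low orbit with $b\le d-k$. Every earlier orbit then misses $B_k$. So the first element of $A_k\cup B_k$ in the list is an unmatched element of $A_k$. Symmetrically, unmatched elements of $B_k$ lie in high orbits, and the last element of $A_k\cup B_k$ is one of them. These first and last elements contribute at least $2k-1$. The other unmatched elements can be paired off, with a positive contribution from each pair.
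\end{proof}

Let $\pi\lambda$ be the list \eqref{eq:shape} rearranged in this order. We have $\log\lambda=\sum_k\log(y_k/y_{k+1})(1_{B_k}-1_{A_k})$, so Lemma \ref{lem:perm} gives
\begin{equation}\label{eq:gain}
D(\pi\lambda)^{1/2}=\prod_i\lambda_i^{\pi(i)}\ge\prod_{k\le m}y_k.
\end{equation}

Now let $W$ have shape $\asymp\lambda$ for $\beta$. Choose an almost orthogonal basis $(w_i)$ of $U$ adapted to $W$. For integers $|n_{ij}|\le C\lambda_j/\lambda_i$, list the vectors $w_j+\sum_{i<j}n_{ij}w_i$ in the order $\pi$. This gives a flag of shape $\asymp\pi\lambda$.

The product of the leading minors of $Q$ in this basis is a polynomial of bounded degree in the $n_{ij}$. It is not identically zero. Indeed, take the basis $(v_i)$ and replace $v_b$ by $v_b+v_a$ in each orbit of size two. In the order $\pi$, the matrix of $Q$ then has diagonal blocks $(t)$ and $\left(\begin{smallmatrix}2t&t\\t&0\end{smallmatrix}\right)$ with $t\ne0$. So for large $C$, there are $\gg D(\lambda)$ choices that give generic flags.

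Two choices giving the same flag differ by an integral unipotent matrix of bounded operator norm. Its off-diagonal entries are supported on the pairs $i<j$ with $\pi(i)<\pi(j)$. The number of distinct generic flags obtained is therefore
\[
\gg\prod_{i<j,\ \pi(i)>\pi(j)}\lambda_j/\lambda_i=(D(\lambda)/D(\pi\lambda))^{1/2}.
\]
Each $\beta$ has $O(1)$ flags of shape $\asymp\lambda$. Applying Proposition \ref{prop:generic} to $\pi\lambda$, we find that $\sigma$ contributes $\ll M^{d-1+\eps}(D(\lambda)D(\pi\lambda))^{-1/2}$ to $I(\lambda,\cC_0)$. With \eqref{eq:gain}, this proves \eqref{eq:goal}.

\subsection{The nonsplit case}
Call a subspace \emph{real} if it is stable under conjugation. The form $Q$ vanishes on every real $h$-isotropic subspace. Conversely, if $Q$ vanishes on a maximal $h$-isotropic subspace $W$, then $W+\overline W$ is $h$-isotropic, so $W$ is real.

Suppose $Q$ is nondegenerate on $W_1,\dots,W_g$. Then $V'=(W_g+\overline W_g)^\perp$ is real and maps isomorphically to $W_g^\perp/W_g$. From this quotient it inherits a unimodular lattice and a majorant. It carries the \emph{residual flag} $W_i'=W_{g+i}\cap V'$. Let $\cC_{g,l}$ be the set of such pairs $(\Lambda,W)$ for which none of $W_1',\dots,W_l'$ is real.

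\begin{lemma}\label{lem:nonsplit}
Let $0\le g\le m$. Put $d'=d-2g$, $m'=m-g$, $z_i=y_{g+i}$ and $z_{m'+1}=1$. If $z_1\gg\dots\gg z_{m'}\gg1$ and $0\le l\le m'$, then
\[
I(\lambda,\cC_{g,l})\ll M^{d-1+\eps}\prod_{i\le g}y_i^{-2(d+1-2i)}\prod_{i\le m'}z_i^{-(d'-2i)}\prod_{i\le l}\Big(\frac{z_{l+1}}{z_i}\Big)^2.
\]
\end{lemma}

\begin{proof}
We use descending induction on $g$. The case $g=m$ is Proposition \ref{prop:generic}. For $g<m$ we divide $\cC_{g,l}$ into two parts.

\emph{Part 1: $W'_{m'}$ is not real.} Let $k$ be least with $Q|_{W'_k}\ne0$. Take an almost orthogonal basis $(w_i)$ of the lattice in $W_k'$, adapted to the flag. There are $\gg\prod_{i<k}(z_i/z_k)^2$ vectors
\[
u=w_k+\sum_{i<k}n_iw_i,\qquad n_i\in\cO,\quad|n_i|\ll z_i/z_k,\qquad Q(u,u)\ne0,
\]
since $Q(u,u)$ is a nonzero affine linear function of the $n_i$. Replace the residual flag by
\[
Fu\subset Fu+W_1'\subset\dots\subset Fu+W'_{k-1}=W_k'\subset W'_{k+1}\subset\cdots.
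\]
This moves $z_k$ to the front of the list $z$. The new flag determines the old one up to $O(1)$ choices, because the old residual flag is reduced.

The new pair lies in $\cC_{g+1,l'}$, where $l'=\min\{l,k-1\}$. To see this, let $i\le l'$. The new $i$-th residual space consists of the vectors $w^*=w-Q(w,u)u/Q(u,u)$ with $w\in W_i'$. If $Q(W_i',u)=0$, it equals $W_i'$, which is not real. Otherwise $Q(w^*,w^*)=-Q(w,u)^2/Q(u,u)$ is not identically zero, and again it is not real.

Apply the inductive hypothesis and divide by the number of $u$. Apart from the first two factors in the lemma, we obtain
\[
\ll z_k^{-2(d'-1)}\prod_{i<k}z_i^{-(d'-2-2i)}\Big(\frac{z_k}{z_i}\Big)^2\prod_{i>k}z_i^{-(d'-2i)}\prod_{i\le l'}\Big(\frac{z_{l'+1}}{z_i}\Big)^2
=z_k^{-d'}\prod_{i\le m'}z_i^{-(d'-2i)}\prod_{i\le l'}\Big(\frac{z_{l'+1}}{z_i}\Big)^2.
\]
If $l<k$ this suffices. If $l\ge k$, then $d'\ge2l$ gives $z_k^{-d'}\prod_{i<k}(z_k/z_i)^2\ll\prod_{i\le l}z_i^{-2}$, which also suffices.

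\emph{Part 2: $W'_{m'}$ is real.} Then $l<m'$. So the claimed bound is homogeneous of degree $-m'(d'-m'-1)$ in $z_1,\dots,z_{m'}$. We show that the integral scales in the same way.

Fix $(\Lambda,W)$. Its contribution is the volume of a set of norms $\beta$, modulo the stabilizer of $(\Lambda,W)$ in $\Gamma$. Let $\sN'=\sN\cap\mathrm O(\Lambda)$. The set of norms is $\sN'(\R)$-invariant, and the stabilizer contains a lattice of $\sN'(\R)$ with bounded index.

Let $a\in\mathrm O(\Lambda)(\R)$ act by $\tau>0$ on $W'_{m'}$, by $\tau^{-1}$ on a dual real isotropic subspace of $V'$, and trivially on their orthogonal complement. The map $\beta\mapsto a\beta$ preserves the condition $\Lambda\in\Omega_\infty(\beta)$. It fixes $y_1,\dots,y_g$ and multiplies each $z_i$ by $\tau$. The group $\sN'$ lies in the parabolic subgroup of $\mathrm O(\Lambda\cap V')$ stabilizing $W'_{m'}$, and contains its unipotent radical. So $a$ normalizes $\sN'$, with modulus $\tau^{m'(d'-m'-1)}$. The volume of the quotient is divided by this modulus, up to a bounded factor.

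We may therefore assume $z_{m'}=1$. The normed lattice in $(W'_{m'-1})^\perp/W'_{m'-1}$, with its isotropic line, now lies in a fixed compact family. So it contains a hyperbolic plane with three distinct isotropic lines whose generators have length $\asymp1$. Each line gives a possible replacement for $W'_{m'}$.

These three subspaces are not all real. Otherwise their intersection and their sum would be real, and we would have a nondegenerate binary quadratic space with three isotropic lines. Replace $W'_{m'}$ by one that is not real. This preserves $W'_1,\dots,W'_l$, preserves the shape up to constants, and is $O(1)$-to-one. Part 1 now applies.
\end{proof}

For an irreducible $\Lambda$, conjugation is the standard conjugation of $U\otimes F$ followed by $(\theta-e)/(\theta-\bar e)$. So $U_k\otimes F$ would be real only if $\theta$ preserved $U_k\otimes\Q$. Hence $\cC_0\subset\cC_{0,m}$, and Lemma \ref{lem:nonsplit} gives \eqref{eq:goal}. This completes the proof of Theorem \ref{thm:thin}.\qed

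\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\textbf{Upper bound.} Consider the forms with $|f|\asymp M$ and $\Nm\fe_i\asymp T_i$, where $1\le T_i\ll M^{\nu_i}$ and $M,T_2,T_3$ are powers of $2$. The integer $|\Res(f,P_i)|=\Nm\fe_i\cdot(\Nm\mathfrak c_i)^i$ takes $O(T_i(M^{\nu_i}/T_i)^{1/i})$ values. Each remaining linear factor of $P$ gives $O(M)$ values. By Theorem \ref{thm:thin}, the sum of $|\Sel(K_f)|$ over these forms is
\[
\ll M^{d+1-\nu_2/2-2\nu_3/3+\eps}\,T_2^{1/2}T_3^{2/3}\ll M^\eps T_2^{1/2}(M^\psi T_3^2)^{\kappa^*},\qquad\kappa^*=\max\{\kappa,\kappa'\}.
\]
The last inequality need only be checked at $T_3=1$ and $T_3=M^{\nu_3}$, where it follows from the definitions of $\kappa$ and $\kappa'$.

By \eqref{eq:ideals}, \eqref{eq:height} and Lemmas \ref{lem:twists} and \ref{lem:H0}, these forms give
\begin{equation}\label{eq:dyadic}
\ll X^{1/6}M^{2\eps}(M^\psi T_3^2)^{\kappa^*-1/6}
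\end{equation}
curves of height less than $X$. They give none unless $M^\psi T_3^2\ll X$. Summing over $M,T_2,T_3$ shows that $\cN_d(N,X)\ll X^{a_d(N)+O(\eps)}$.

\medskip
\textbf{Lower bound.} One admissible form gives $\gg X^{1/6}$ curves, by \eqref{eq:onej}. For the exponents $\kappa$ and $\kappa'$ we construct many forms with small $H_0$. We then show that the class in Lemma \ref{lem:twists} usually contains a small prime.

\emph{The family.} Fix a primitive form $g_1$ of degree $d-2$ such that $g=Pg_1$ is separable. Let $m_0$ be the product of the primes dividing $(2d)!\,\ell\disc g$. Fix an admissible form $f_*$ whose discriminant is prime to $m_0$.

Assign an exponent $i$ to each simple factor of $F$: it is $2$ for the factor belonging to $P_2$, $3$ for the factor belonging to $P_3$, and $1$ otherwise. When proving the bound with $\kappa'$, replace $3$ by $1$. Let $\mathcal R\subset\cO$ consist of the elements which in each factor have the form $f_*(e,1)v^i$, with $v\equiv1\pmod{m_0}$ and $|v|\le M^{1/i}$.

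For $r\in\mathcal R$, choose an integral form $f_r\equiv f_*\pmod{m_0}$ with $f_r(e,1)=r$ and $|f_r|\ll M$. Extend $g_1$ to a basis $g_1,\dots,g_{d-1}$ of the integral forms of degree $d-2$. Let $\cG$ be the set of forms
\[
f_r+m_0P\sum_{n=1}^{d-1}t_ng_n,\qquad r\in\mathcal R,\quad1\le t_n\le M.
\]
Then $|\cG|\asymp|\mathcal R|M^{d-1}$. This is $\asymp M^{\psi\kappa}$ or $\asymp M^{(\psi+2\nu_3)\kappa'}$ in the two cases.

Divide $\cG$ into segments on which only $t=t_1$ varies. On each segment, $\disc f$ is a polynomial in $t$ of degree $2d-2$ with leading coefficient $m_0^{2d-2}\disc g$. Its values are prime to $m_0$, and it has at most $2d-2<p$ roots modulo any other prime $p$. By the fundamental lemma of the sieve \cite[Chapter 6]{IK}, there is $c=c(d)\in(0,1/4)$ such that
\[
\cG'=\{f\in\cG:\disc f\text{ has no prime factor below }M^c\}
\]
has $\gg|\cG|(\log M)^{2-2d}$ elements. We may thus discard subsets of size $O(|\cG|M^{-\delta})$, for any fixed $\delta>0$. Note that
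\begin{equation}\label{eq:oneprime}
\text{a prime $p\ge M^c$ divides $\disc f$ for $O(M^{1-c})$ forms on each segment.}
\end{equation}

\emph{The height.} The nonzero integer $\Res(f,P)$ is constant on each segment, and has $O(1)$ prime factors above $M^c$. By \eqref{eq:oneprime} we may assume it is prime to $\disc f$. Then $f$ is primitive.

Let $p\nmid m_0\Res(f_*,P)$ divide $\Res(f,P)$. Then $f$ is separable modulo $p$. So if a $p$-adic root $\theta$ of $f$ is congruent to a root $e'$ of $P$, we have $v_p(\theta-e')=v_p(f(e',1))$. This valuation is divisible by the exponent assigned to $e'$. Hence $\Nm\fe_2\ll1$, and in the case of $\kappa$ also $\Nm\fe_3\ll1$. Lemma \ref{lem:H0} gives
\begin{equation}\label{eq:smallH}
H_0(j(\theta))\ll M^\psi\quad\text{(for $\kappa$)},\qquad H_0(j(\theta))\ll M^{\psi+2\nu_3}\quad\text{(for $\kappa'$)}.
\end{equation}

\emph{Small primes.} Fix $0<\eps<c$. Let $\cP$ be the set of primes $p\le M^\eps$ with $p\nmid m_0$. For a character $\chi$ of $\Cl(K_f)/\Cl(K_f)^2$, put
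\[
b_\chi(p)=\sum_{\Nm\mathfrak p=p}\chi(\mathfrak p),\qquad S_\chi=\sum_{p\in\cP}b_\chi(p).
\]
For $f\in\cG'$ and $p\in\cP$, the number $b_1(p)$ counts the roots of $f$ in $\mathbb P^1(\mathbb F_p)$. As $t$ varies modulo $p$, the number of roots has mean at least $(p+1-d)/p\ge1/2$ and bounded variance. By the Chinese remainder theorem and Chebyshev's inequality, we may assume $S_1\ge|\cP|/4$ after discarding $O(|\cG|/|\cP|)$ forms.

The nontrivial characters are handled by the Hal\'asz--Montgomery method.

\begin{lemma}\label{lem:sieve}
For small enough $\eta>0$, all but $O(|\cG|M^{-c/2})$ forms in $\cG'$ satisfy $|S_\chi|\le|\cP|M^{-2\eta}$ for every $\chi\ne1$.
\end{lemma}

\begin{proof}
Call $(f,\chi)$ \emph{bad} if $\chi\ne1$ violates this bound. Let $\rho_\chi$ be the Artin representation of $\Q$ induced from $\chi$. It has no trivial constituent and is unramified outside $\Delta_{K_f}$. Its trace at an unramified prime $p$ is $b_\chi(p)$. Choose a maximal set of bad pairs whose representations pairwise have no common constituent. Let $n_0$ be its size.

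Let $k$ be a large integer, put $Z=M^{k\eps}$, and assume $5k\eta<\min\{\eps,c/2\}$. Extend $b_\chi$ multiplicatively to squarefree integers. Expanding $S_\chi^k$, and bounding the terms with a repeated prime by $O(|\cP|^{k-1})$, we find for a bad pair that
\[
\Big|\sum_nb_\chi(n)\Big|\gg|\cP|^kM^{-2k\eta}.
\]
Here $n$ runs over the products of $k$ distinct primes of $\cP$. By Cauchy--Schwarz,
\[
n_0^2|\cP|^kM^{-4k\eta}\ll\sum_{\chi,\chi'}\Big|\sum_{n\ge1}\mu^2(n)b_\chi(n)b_{\chi'}(n)e^{-n/Z}\Big|.
\]
A diagonal term is $O(Z(\log Z)^{d^2})$.

For an off-diagonal term, the Dirichlet series is $L(s,\rho_\chi\otimes\rho_{\chi'})$ times an Euler product that is holomorphic and $O(M)$ for $\Re s\ge3/4$. By Mackey's formula, this $L$-function is a product of Hecke $L$-functions over the factors of $K_f\otimes K_{f'}$. Their characters are nontrivial, because $\rho_\chi$ and $\rho_{\chi'}$ are self-dual with no common constituent. So the product is entire, of conductor $M^{O(1)}$. A contour shift and the convexity bound show that the term is $O(Z^{3/4}M^C)$, with $C=C(d)$.

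Choose $k$ so that $Z^{1/4}\ge M^{C+1}$. Since $|\cP|^k\gg Z(\log M)^{-k}$, we obtain $n_0\ll M^{5k\eta}\le M^{c/2}$.

Every bad pair shares a constituent with a chosen pair. By Minkowski's theorem, each of the at most $dn_0$ chosen constituents is ramified at some prime, which is necessarily at least $M^c$. So $\disc f$ is divisible by one of at most $dn_0$ fixed primes. Now use \eqref{eq:oneprime}.
\end{proof}

Finally, apply Theorem \ref{thm:thin} for each $r\in\mathcal R$. After discarding $O(|\cG|M^{-\eta/2})$ forms, we have $h_2(K_f)\le M^\eta$. For each remaining form and large $M$,
\[
\sum_{\chi\ne1}|S_\chi|\le|\cP|M^{-\eta}<S_1.
\]
By orthogonality, every class of $\Cl(K_f)/\Cl(K_f)^2$ contains a prime of norm at most $M^\eps$. Lemma \ref{lem:twists} then gives a curve with invariant $j(\theta)$ and height at most $H_0(j(\theta))M^{6\eps}$.

There remain $\gg|\cG|(\log M)^{2-2d}$ forms, all admissible, and each $j$ comes from at most $\psi$ values of $\theta$. Use \eqref{eq:smallH} and let $\eps\to0$. This gives $\cN_d(N,X)\ge X^{\kappa-o(1)}$ and $\cN_d(N,X)\ge X^{\kappa'-o(1)}$.\qed

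\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Counting Lagrangians}
For part (1) we need an average of $h_2$ with no loss of $M^\eps$. In a fixed lattice there are $\asymp M^{d+1}$ Lagrangians of height at most $M$ \cite{FMT}. We need an upper bound that is uniform in the lattice.

\begin{lemma}\label{lem:cells}
Let $L$ be a unimodular symplectic lattice of rank $2d$ with a self-dual Euclidean norm. Let $L_1\subset\dots\subset L_d$ be a primitive isotropic flag whose graded pieces have lengths $\asymp t_i^{-1}$, where $t_1\ge\dots\ge t_d\ge1$. Consider the Lagrangians $\Lambda$ for which $\operatorname{rank}(\Lambda\cap L_i)$ jumps exactly at the indices in a given set $\mathcal I$. They satisfy
\[
H(\Lambda)\gg H_{\min}:=\prod_{i\notin\mathcal I}t_i\prod_{i\in\mathcal I}t_i^{-1}.
\]
For every $M>0$, the number of them with $H(\Lambda)\le M$ is $\ll M^{d+1}\prod_it_i^{c_i}$, where
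\[
c_i=\begin{cases}d+1-\#\{l<i:l\notin\mathcal I\}&\text{if }i\in\mathcal I,\\-\#\{l<i:l\in\mathcal I\}&\text{if }i\notin\mathcal I.\end{cases}
\]
\end{lemma}

\begin{proof}
Identify subspaces with their primitive lattices. The case $d=1$ is elementary, and we use induction. Let $w$ generate $L_1$, and put $t=t_1$. Let $\Lambda'$ be the Lagrangian of $w^\perp/w$ induced by $\Lambda$. Write $H'$ for its height, and $c_i'$ ($i\ge2$) for its exponents.

If $w\in\Lambda$, then $\Lambda'$ determines $\Lambda$, and $H(\Lambda)\asymp H'/t$. This gives the lower bound for the height. The count is $\ll(Mt)^d\prod t_i^{c'_i}=M^dH_{\min}\prod t_i^{c_i}$, and it is zero unless $H_{\min}\ll M$.

Suppose $w\notin\Lambda$, so that $c_1=0$ and $c_i=c_i'$ for $i\geq2$. Let $\widetilde\Lambda\subset w^\perp$ be the preimage of $\Lambda'$. It has height $\asymp H'/t$. The lattice $\Lambda_0=\Lambda\cap w^\perp$ is the kernel of a primitive $\xi\in\widetilde\Lambda^*$ with $\xi(w)\ne0$. Write $|\xi|\asymp At$, with $A\gg1$ a power of $2$. Then $H(\Lambda_0)\asymp AH'$.

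The plane lattice $\Lambda_0^\perp/\Lambda_0$ has covolume $1$. In it, $\widetilde\Lambda$ gives a vector of length $1/|\xi|$, and $\Lambda$ gives an independent vector of length $H(\Lambda)/H(\Lambda_0)$. Hence $H(\Lambda)\gg A^2tH'$. This gives the lower bound for the height, and shows that $A^2\ll T:=M/(tH')$. It also shows that each $\xi$ gives $O((tT/A)^2)$ choices of $\Lambda$.

The lattice $\widetilde\Lambda^*\cong L/\widetilde\Lambda$ is generated by vectors of length $O(t)$. So there are $O((At)^dH'/t)$ choices of $\xi$. Summing over $A$, each $\Lambda'$ has
\[
\ll t^{d+1}H'T^{d/2+1}\log(2+T)\ll t^{d+1}H'T^{d+1/2}
\]
lifts. By induction, a dyadic range of $T$ contributes $\ll M^{d+1}T^{-1/2}\prod t_i^{c'_i}$. Now sum over $T\gg1$.
\end{proof}

\begin{proposition}\label{prop:full}
As $M\to\infty$, the sum $\sum_{f\in\cF(M)}|\Sel(K_f)|$ is $\asymp M^{d+1}$ if $d\ge3$, and $\asymp M^3\log M$ if $d=2$. The same holds for the sum over admissible forms.
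\end{proposition}

For odd $d$, compare the more precise bounds of \cite{HSV}.

\begin{proof}
Let $d\ge3$. The lower bound is clear. For the upper bound use \eqref{eq:reduce} in the split case, without the condition involving $R$. Apply Lemma \ref{lem:cells} with $L_{2k}=U_k\otimes\cO$ and $t=(y_1,y_1,\dots,y_m,y_m,1,\dots,1)$.

For irreducible $\Lambda$, the rank $n_k$ of $\Lambda\cap L_{2k}$ is that of $U_k\cap\theta^{-1}U_k$. So $n_k\le k-1$. We have $\sum_{i\le2k}c_i=n_k(d+1-2k+n_k)$. The exponent of $y_k/y_{k+1}$ in \eqref{eq:reduce} is therefore
\[
n_k(d+1-2k+n_k)-k(d-k-1)\le2k-d.
\]
It is negative unless $d=2k$ and $n_k=k-1$. Outside this case the sum over $y$ converges, and we get $O(M^{d+1})$.

We count the exceptional pairs $(f,\delta)$ directly. For them $d=2m$, and $U_m+\theta U_m$ has rank $m+1$. So there is $w\ne0$ with $w,\theta w,\dots,\theta^{m-1}w\in U_m$. Then $\Tr(\delta w^2\theta^i)=0$ for $0\le i\le d-2$, which determines $\delta w^2$ up to $\Q^\times$. Hence $f$ has at most $2^{1+\omega(n_f)}$ exceptional classes $\delta$, where $n_f$ is the product of the primes $p$ for which $p\cO_K$ is a square.

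Modulo each such prime, $f$ is a constant times a square. This condition has density $O(p^{-d/2})$. Since $n_f\ll M^{2d-2}$, taking the smallest prime factors of $n_f$ shows that $2^{\omega(n_f)}\ll\sum_{n\mid n_f,\,n\le M}C^{\omega(n)}$ for some $C=C(d)$. The exceptional pairs thus number
\[
\ll M^{d+1}\sum_n\mu^2(n)O(1)^{\omega(n)}n^{-d/2}\ll M^{d+1},
\]
because here $d\ge4$.

For $d=2$, genus theory gives $|\Sel(K)|\asymp2^{\omega(\Delta_K)}$. This is at most a constant times the number of squarefree divisors $n\le\sqrt{|\disc f|}$ of $\disc f$. The condition $n\mid\disc f$ has density $1/n$, which gives the upper bound. For the lower bound, count the squarefree $n\le M^{1/10}$ prime to $2\ell$ such that $p\,\|\,\disc f$ for all $p\mid n$. For each $n$, this holds for $\gg M^3n^{-1}\prod_{p\mid n}(1-1/p)$ primitive admissible forms. Summing over $n$ gives $\gg M^3\log M$.
\end{proof}

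\subsection{Counting results}
\emph{Part} (1). Here $\nu_2=\nu_3=0$ and $12\mid\psi$, so $H_0(j(\theta))\asymp|f|^\psi$. Let $\Sigma(M)$ be the sum in Proposition \ref{prop:full}. By \eqref{eq:ideals} and Lemma \ref{lem:twists},
\[
\cN_d(N,X)\ll\sum_{Z=1,2,4,\dots}Z(\log2Z)^{d-1}\,\Sigma\big(C(X/Z^6)^{1/\psi}\big).
\]
Since $6(d+1)/\psi>1$, this gives the upper bound.

For a suitable constant $\gamma\in\Q^\times$, the curve with $A=\gamma F_3(\theta,1)$ and $B=\gamma F_2(\theta,1)$ has invariant $j(\theta)$. Outside a fixed set of primes, $(A^3,B^2)=\fb^{-\psi}$ is a twelfth power. So $\Nm\fd\ll1$. Each primitive admissible $f$ therefore gives $|\Sel(K_f)|$ curves of height $O(|f|^\psi)$. Proposition \ref{prop:full} gives the lower bound.

\emph{Part} (2). For $N\ne13$, the listed pairs have $\kappa^*<1/6$. So \eqref{eq:dyadic} shows that the forms with $|f|\asymp M$ contribute $O(X^{1/6}M^{-\delta})$ curves, for some $\delta>0$.

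For $N=13$ and $d=2$, use $P=P_2$ and ignore $\fe_3$. The sum of $|\Sel(K_f)|$ over $|f|\asymp M$ and $\Nm\fe_2\asymp T_2$ is $O(M^{2+\eps}T_2^{1/2})$, while $H_0^{1/6}\gg M^{7/3}T_2^{1/2}$. So the same conclusion holds.

By \eqref{eq:onej} and dominated convergence, $\cN_d(N,X)\sim cX^{1/6}$ with
\begin{equation}\label{eq:constant}
c=\sum_jc(j).
\end{equation}
The sum is over the algebraic numbers $j$ of degree $d$ that lift to $X_0(N)(\Q(j))$. It is nonempty by \S\ref{sec:modular}.\qed

\section{Open questions}

We have not determined the exponent for $N=13$ and $d\ge3$. We expect the formula of Theorem \ref{thm:main} to hold, giving $\max\{1/6,d/18,(3d-4)/42\}$. The curve $X_0(13)$ has four elliptic points, whereas Theorem \ref{thm:thin} controls $f$ at only two. Modular curves of positive genus would likewise require a replacement for Theorem \ref{thm:thin}.

Outside the cases of Theorem \ref{thm:sharp}, we have not found the power of $\log X$. For $(N,d)=(12,3)$, $(16,3)$ and $(18,5)$ we expect the order $X^{1/6}\log X$. It would also be interesting to find the leading constants in Theorem \ref{thm:sharp}(1).

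\end{document}
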